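\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\floatname{algorithm}{Procedure}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{numclaim}{Claim}

\begin{document}

\title{The Fair Division of Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study maximin shares for agents with additive values whose bundles must be independent in a common matroid. Without constraints, the fraction of the maximin share that can be guaranteed tends to one as the number of agents grows. We show that this fails under a matroid constraint. For every even number of agents, there is an instance on a graphic matroid of rank three in which some agent must receive at most $\frac34$ of its share. For two agents, we present an algorithm that always attains $\frac34$. The optimal two-agent guarantee is therefore exactly $\frac34$ for matroids, against $\frac23$ for general hereditary set systems. We also determine the guarantee of the algorithm of Li and Vetta for hereditary set systems, which they placed between $\frac4{11}$ and $\frac{40}{107}$. It is exactly $\frac{10}{27}$.
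\end{abstract}

\section{Introduction}
Suppose that $m$ indivisible goods are to be shared by $n$ agents, who can make use of only certain combinations of them. How much can every agent be promised? The usual benchmark is the {\em maximin share} of Budish~\cite{Bud11}. This is the value an agent can secure by cutting the goods into $n$ bundles and keeping the worst. It may be impossible to give all the agents their shares at once~\cite{KPW18}, so one asks for the largest fraction $\alpha$ of the share that can always be provided.

For additive valuations, this fraction lies between $\frac79$~\cite{HZ25} and $\frac{20}{21}$~\cite{EG26}. Moreover, Feige and Grinberg~\cite{FG26} and Lin et al.~\cite{LLT26} recently proved that it tends to one as $n$ grows. Beyond additive valuations, guarantees of $\frac{10}{27}$, $\frac5{16}$ and $\frac18$ are known for submodular~\cite{BF23}, XOS~\cite{LS26} and subadditive~\cite{FF26} valuations, respectively.

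Li and Vetta~\cite{LV18} studied agents with additive values whose bundles must belong to a common hereditary set system. They analysed an algorithm that repeatedly hands out a smallest acceptable bundle, and placed its guarantee between $\frac4{11}$ and $\frac{40}{107}$. They then posed three problems: to close this gap, to find a better algorithm, and to exploit the augmentation property when the set system is a matroid. Hummel~\cite{Hum24} answered the second. He proved that $\alpha=\frac12$ is always achievable, and that no guarantee above $\frac23$ is possible for any $n\ge 2$.

Less is known about the third problem. Partition matroids were studied in~\cite{BB18,HH21}, and exact maximin shares exist for every matroid when all item values are $0$ or $1$~\cite{BV21}. For arbitrary values and a common matroid, we know of no upper bound better than those for additive valuations. Those bounds leave open the possibility that many agents can always receive almost their full shares.

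\subsection{Our Results.}
We rule out this possibility, and we solve the matroid problem for two agents. Section~\ref{sec:model} describes the model and a two-agent algorithm. In Section~\ref{sec:lower} we prove that the algorithm gives both agents $\frac34$ of their shares. In Section~\ref{sec:upper} we show that $\frac34$ cannot be exceeded for any even number of agents. This holds even when all but one of the agents are identical and every item has value $0$, $1$ or $2$. Thus the augmentation property raises the two-agent guarantee from $\frac23$ to exactly $\frac34$, but it does not recover the behaviour of additive valuations for large $n$.

In Section~\ref{sec:greedy} we settle the first problem of Li and Vetta: the guarantee of their algorithm is exactly $\frac{10}{27}$. Section~\ref{sec:fast} gives a polynomial time implementation of the two-agent algorithm.

These results fall short of the main open problem in this model. For three or more agents we do not improve on Hummel's lower bound, either for matroids or for hereditary set systems.

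\section{The Matroid Maximin Share Problem}\label{sec:model}
This section sets up the problem and presents the algorithm. We first analyse it without using the augmentation property.

\subsection{The Fair-Division Model.}
Let $J$ be a set of $m$ items, and let $\mathcal F$ be a nonempty family of subsets of $J$, called {\em independent} sets. The system $(J,\mathcal F)$ is {\em hereditary} if subsets of independent sets are independent. It is a {\em matroid} if, in addition, whenever $S,T\in\mathcal F$ and $|S|>|T|$, some item of $S\setminus T$ can be added to $T$ without destroying independence.

Agent $i$ has a value $v_{i,j}\ge0$ for item $j$. We write $w_i(S)=\sum_{j\in S}v_{i,j}$, and the value of a bundle $S$ is
\[
v_i(S)\ =\ \max\{w_i(T): T\subseteq S,\ T\in\mathcal F\}.
\]
The {\em maximin share} ${\tt MMS}(i)$ is the maximum of $\min_k v_i(P_k)$ over all partitions $\{P_1,\dots,P_n\}$ of $J$. An {\em allocation} gives disjoint bundles to the agents. It has {\em guarantee} $\alpha$ if each agent $i$ values its bundle at least $\alpha\cdot{\tt MMS}(i)$.

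Our lower bound uses the matroid axiom only through a standard fact~\cite{Sch03}: in a matroid, each $v_i$ is {\em submodular}. That is, for all sets $S$ and $T$,
\begin{equation}\label{eq:sub}
v_i(S)+v_i(T)\ \ge\ v_i(S\cup T)+v_i(S\cap T).
\end{equation}

\subsection{A Fair-Division Algorithm.}\label{sec:alg}
Let $n=2$. If one agent has share zero, we give all the items to the other. Otherwise, we scale both shares to $1$. Agent~1 then has disjoint independent sets $P_1,P_2$, each of value at least $1$ to it. Likewise, agent~2 has disjoint independent sets $Q_1,Q_2$.

The items claimed by just one agent form the {\em private} sets
\[
O_1=(P_1\cup P_2)\setminus(Q_1\cup Q_2)\qquad\text{and}\qquad O_2=(Q_1\cup Q_2)\setminus(P_1\cup P_2).
\]
The items claimed by both agents form a set $C$, which splits into four {\em cells} $C_{k\ell}=P_k\cap Q_\ell$. We view these as a $2\times2$ array. It has {\em rows} $R_k=C_{k1}\cup C_{k2}$, {\em columns} $L_\ell=C_{1\ell}\cup C_{2\ell}$, and {\em diagonals} $C_{11}\cup C_{22}$ and $C_{12}\cup C_{21}$. Observe that
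\begin{equation}\label{eq:contain}
P_k\subseteq O_1\cup R_k\qquad\text{and}\qquad Q_\ell\subseteq O_2\cup L_\ell .
\end{equation}
Procedure~\ref{proc} lets each agent keep its private set, and tries the six ways of giving two cells to each agent.

\begin{algorithm}[h]
\caption{The Two-Agent Algorithm}\label{proc}
\begin{algorithmic}
\STATE {\tt Input:} The sets $P_1,P_2,Q_1,Q_2$ and the scaled valuations $v_1,v_2$.
\FORALL{rows, columns and diagonals $X$}
\STATE Form the candidate allocation $(S_1,S_2)=(O_1\cup X,\ O_2\cup(C\setminus X))$.
\ENDFOR
\RETURN A candidate that maximizes $\min\{v_1(S_1),v_2(S_2)\}$.
\end{algorithmic}
\end{algorithm}

\subsection{A Simple Analysis.}
The two rows already give a guarantee of $\frac23$ in any hereditary set system. This bound is not new, and it is best possible at that level of generality~\cite{Hum24}.

\begin{proposition}
In any hereditary set system, the procedure gives both agents value at least $\frac23$.
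\end{proposition}
\begin{proof}
By (\ref{eq:contain}), agent~1 is satisfied with either row. Each row is independent, so we are done if $w_2(R_k)\ge\frac23$ for some $k$. Otherwise $w_2(C)<\frac43$.

For $\ell=1,2$, obtain $T_\ell$ from $Q_\ell$ by deleting the cell of $L_\ell$ that agent~2 values less. Then $w_2(T_1)+w_2(T_2)\ge 2-\frac12w_2(C)>\frac43$. So some $T_\ell$ has value more than $\frac23$. This set is independent, and it lies in the union of $O_2$ and a single row. \qed
\end{proof}

\section{An Improved Lower Bound}\label{sec:lower}
For matroids, the diagonals lead to a better guarantee.

\begin{theorem}\label{thm:lower}
In any matroid, the procedure gives both agents value at least $\frac34$.
\end{theorem}

The idea is as follows. If the rows and columns all fail, then each agent has a valuable private set. Submodularity lets it add a diagonal to that set and gain at least two thirds of what it is still missing. This second step is the two-agent guarantee of Christodoulou and Christoforidis~\cite{CC24} for submodular valuations, applied to marginal values. We include a direct proof.

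\begin{proof}
For $X\subseteq C$, let $f_i(X)=v_i(O_i\cup X)$. By (\ref{eq:sub}), the function $f_i$ is monotone and submodular. By (\ref{eq:contain}),
\begin{equation}\label{eq:own}
f_1(R_k)\ge1\qquad\text{and}\qquad f_2(L_\ell)\ge 1\qquad\text{for all }k,\ell.
\end{equation}
We may assume that no row candidate and no column candidate gives both agents value $\frac34$. It then follows from (\ref{eq:own}) that
\begin{equation}\label{eq:other}
f_1(L_\ell)<\tfrac34\qquad\text{and}\qquad f_2(R_k)<\tfrac34\qquad\text{for all }k,\ell.
\end{equation}
We will show that $f_1(D)>\frac34$ for both diagonals $D$. Exchanging rows and columns gives the same statement for agent~2, so either diagonal candidate succeeds.

First consider the private set. Each column $L_\ell\subseteq Q_\ell$ is independent, so (\ref{eq:other}) gives $w_1(L_\ell)<\frac34$. Hence
\[
w_1(O_1)\ =\ w_1(P_1\cup P_2)-w_1(L_1)-w_1(L_2)\ >\ \tfrac12 .
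\]
The set $O_1$ is the union of the independent sets $O_1\cap P_1$ and $O_1\cap P_2$. Therefore $f_1(\emptyset)>\frac14$.

Next take any cell $C_{k\ell}$, and put $k'=3-k$ and $\ell'=3-\ell$. Submodularity, applied to the two cells of $R_k$, gives
\[
f_1(C_{k\ell})\ \ge\ f_1(R_k)+f_1(\emptyset)-f_1(C_{k\ell'})\ >\ 1+\tfrac14-\tfrac34\ =\ \tfrac12 .
\]
Here we used $f_1(C_{k\ell'})\le f_1(L_{\ell'})<\frac34$.

Finally, let $D=C_{k\ell}\cup C_{k'\ell'}$. Then $D\cap L_\ell=C_{k\ell}$ and $D\cup L_\ell\supseteq R_{k'}$. Consequently,
\[
f_1(D)\ \ge\ f_1(R_{k'})+f_1(C_{k\ell})-f_1(L_\ell)\ >\ 1+\tfrac12-\tfrac34\ =\ \tfrac34 ,
\]
as required. \qed
\end{proof}

\section{An Upper Bound}\label{sec:upper}
We now show that Theorem~\ref{thm:lower} is tight, and that the loss persists however large the number of agents.

\begin{theorem}\label{thm:upper}
For every even $n\ge2$, there is an instance with $n$ agents on a graphic matroid of rank three in which no allocation has guarantee greater than $\frac34$.
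\end{theorem}

Kulkarni, Kulkarni and Mehta~\cite{KKM23} proved an upper bound of $\frac23$ for assignment valuations, where different agents may regard different items as substitutes. We use an obstruction of the same kind. The difficulty is that our agents all have the same independent sets. We overcome it by giving each agent a private item. Different private items make different pairs of the remaining items dependent.

\begin{proof}
The items are the edges of a multigraph on the vertices $\{1,2,3,4\}$, and a set is independent if it is a forest. There are two types of agent, and the number of agents of Type~II is odd; one suffices. Table~\ref{tab} lists the edges and their values. We call $12$ and $34$ the {\em heavy} edges and $14$ and $23$ the {\em light} edges. The {\em private} edge is $13$ for Type~I and $24$ for Type~II.

\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|}
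\hline
{\tt Edge} & $\ 12\ $ & $\ 34\ $ & $\ 14\ $ & $\ 23\ $ & $\ 13\ $ & $\ 24\ $\\ \hline
{\tt Copies} & $n/2$ & $n/2$ & $n/2$ & $n/2$ & $n$ & $n$\\ \hline
{\tt Value to Type I} & 2 & 2 & 1 & 1 & 1 & 0\\ \hline
{\tt Value to Type II} & 2 & 2 & 1 & 1 & 0 & 1\\ \hline
\end{tabular}\\[0.2cm]
\caption{The graphic matroid.}\label{tab}
\end{table}

A Type~I agent can form $n/2$ three-edge stars centred at vertex $1$ and $n/2$ centred at vertex $3$, all disjoint. A Type~II agent can do the same at vertices $2$ and $4$. Each of these stars has value $4$, and each agent's item values sum to $4n$. So every maximin share equals $4$.

Values are integers. Thus, if some allocation has guarantee greater than $\frac34$, then every agent holds a forest of value at least $4$. We may assume that no forest contains an edge of value zero to its owner.

A forest has at most three edges, so each of these forests contains a heavy edge. There are only $n$ heavy edges, so each contains exactly one. It must then contain two further edges. At most one of these is private, since parallel edges form a cycle. Hence each forest contains a light edge. There are only $n$ light edges, so each forest consists of one heavy edge, one light edge and one private edge. In particular, all the heavy and light edges are used.

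A heavy edge and a light edge always meet in a single vertex. If the private edge missed that vertex, the three edges would form a triangle. So each forest is a star. Its centre is $1$ or $3$ for Type~I, and $2$ or $4$ for Type~II.

Let $x_t$ be the number of stars with centre $t$. Counting the copies of $12$ and of $14$ gives
\[
x_1+x_2\ =\ \frac n2\ =\ x_1+x_4 .
\]
Thus $x_2=x_4$, and the number $x_2+x_4$ of Type~II agents is even. This is a contradiction. \qed
\end{proof}

\section{A Tight Analysis for Hereditary Set Systems}\label{sec:greedy}
We now return to $n$ agents and an arbitrary hereditary set system. Agents with share zero can be ignored, and we scale the other shares to $1$. The algorithm of Li and Vetta~\cite{LV18} takes a target $\alpha$ and runs in phases $\tau=1,2,\dots,m$. In Phase~$\tau$, as long as some waiting agent values some set of $\tau$ remaining items at least $\alpha$, that set is given to such an agent. Ties are broken arbitrarily.

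\begin{theorem}\label{thm:greedy}
With target $\alpha=\frac{10}{27}$, the algorithm serves every agent. For every $0<\epsilon\le\frac1{20}$, there is an instance on which it can fail with target $\frac{10}{27}+\epsilon$.
\end{theorem}

The same constant is the guarantee of Ben Uziahu and Feige~\cite{BF23} for submodular valuations. Their theorem does not apply here, as hereditary valuations need not be submodular. Our proof follows the pattern of the classical $\frac{17}{10}$ bound for first-fit bin packing~\cite{JDU74}: a price function for one direction, and geometrically perturbed sizes for the other.

\subsection{A Price Function.}
Let $\alpha=\frac{10}{27}$, and suppose that agent $i$ is never served. Give item $j$ the {\em size} $x_j=v_{i,j}/\alpha$ and the {\em price} $p(x_j)$, where
\[
p(x)=\begin{cases}
\dfrac{x}{1+x}&\text{if }0\le x\le\frac12,\\[2mm]
\dfrac{x}{2-x}&\text{if }\frac12\le x\le\frac23,\\[2mm]
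\frac12&\text{if }\frac23\le x<1,\\[1mm]
1&\text{if }x\ge1.
\end{cases}
\]
Write $h(x)=x/(1+x)$. This function is increasing, concave and subadditive, and $p(x)\ge h(x)$ for $x\le\frac23$.

\begin{lemma}\label{lem:cheap}
Every allocated bundle has price at most $1$.
\end{lemma}
\begin{proof}
Let $S$ be an allocated bundle, with sizes $x_1\ge\dots\ge x_\tau$. When $S$ is allocated, no proper subset of it has value $\alpha$ to a waiting agent. Applied to the recipient, this shows that $S$ is independent. Applied to agent $i$, it then gives $x_1+\dots+x_{\tau-1}<1$. The lemma is clear for $\tau=1$. For $\tau=2$, both sizes are below $1$, so both prices are at most $\frac12$.

For $\tau\ge3$ we use the following estimate. Suppose $k\ge2$, that $y_1\ge\dots\ge y_k\ge0$, and that $y_1+\dots+y_{k-1}\le y\le1$. The mean of all $k$ numbers is at most $y/(k-1)$, so concavity gives
\begin{equation}\label{eq:jensen}
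\sum_{t=1}^k h(y_t)\ \le\ \frac{ky}{k-1+y}\ \le\ \frac{2y}{1+y}.
\end{equation}
If $x_1\le\frac12$, apply (\ref{eq:jensen}) to all the sizes, with $y=1$. If $x_1>\frac12$, then the other sizes are below $\frac12$, and we apply (\ref{eq:jensen}) to them with $y=1-x_1$. Since $p(x_1)\le x_1/(2-x_1)$, the price of $S$ is at most
\[
\frac{x_1}{2-x_1}+\frac{2(1-x_1)}{2-x_1}\ =\ 1 ,
\]
as claimed. \qed
\end{proof}

\begin{lemma}\label{lem:dear}
Every set of total size at least $\frac{17}{10}$ has price at least $1$.
\end{lemma}
\begin{proof}
This is clear if the set has an item of size at least $1$, or two items of size at least $\frac23$. For $x\le\frac23$ we have $p(x)\ge\frac23x$. So it also holds if all the sizes are below $\frac23$.

It remains to consider a set with one item of size in $[\frac23,1)$, whose other items have sizes below $\frac23$ and total size at least $\frac7{10}$. We must show that these other items have price at least $\frac12$. Let $z$ be the largest of their sizes. We use the bound $h(x)\ge\frac56x$ for $0\le x\le\frac15$. If $z\le\frac15$, it shows that their price is at least $\frac56\cdot\frac7{10}>\frac12$.

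Otherwise, by the subadditivity of $h$, their price is at least $p(z)+h(\frac7{10}-z)$. On the interval $[\frac15,\frac12]$, this expression is concave in $z$ and equals $\frac12$ at both ends. For $z=\frac12+t$ with $0\le t\le\frac16$, the convexity of $x/(2-x)$ gives $p(z)\ge\frac13+\frac89t$. Also $h(\frac15-t)\ge\frac16-\frac56t$. The sum is again at least $\frac12$. \qed
\end{proof}

Agent $i$ has $n$ disjoint independent sets, each of value at least $1$. When the algorithm stops, the unallocated items of each set have value less than $\alpha$. So its allocated items have total size more than $(1-\alpha)/\alpha=\frac{17}{10}$. By Lemma~\ref{lem:dear}, the allocated items have total price at least $n$. But at most $n-1$ bundles were allocated, which contradicts Lemma~\ref{lem:cheap}. This proves the first part of Theorem~\ref{thm:greedy}.

\subsection{A Matching Example.}
For the second part, we use identical agents and unscaled values. Fix an integer $K\ge1$, and put $s_k=\frac15\cdot4^{-k}$. There are $n$ disjoint {\em parts}, of the types listed in Table~\ref{tab:parts}, where $n$ is also the number of agents. Each part has a large item, a medium item, a small item, and one hundred equal {\em dust} items. The six small items of type $U_0$ have value zero, and we omit them. Every part has total value $\frac{27}{10}-s_K$.

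\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c|c|c|}
\hline
{\tt Type} & {\tt Number} & {\tt Large} & {\tt Medium} & {\tt Small} & {\tt Total dust}\\ \hline
$U_k$, $0\le k<K$ & $6\cdot10^k$ & $1$ & $\frac12+s_k$ & $\frac15-s_k$ & $1-s_K$\\ \hline
$V_k$, $0\le k<K$ & $12\cdot10^k$ & $1$ & $\frac12-s_k$ & $\frac15+s_k$ & $1-s_K$\\ \hline
$U_K$ & $6\cdot10^K$ & $1$ & $\frac12$ & $\frac15-s_K$ & $1$\\ \hline
\end{tabular}\\[0.2cm]
\caption{The parts of the maximin partition.}\label{tab:parts}
\end{table}

We partition the items other than dust into {\em planned bundles}, as follows.
\begin{itemize}
\item The large items are split into pairs.
\item For $k<K$, each medium item of type $U_k$ forms a triple with two medium items of type $V_k$. The medium items of type $U_K$ are split into triples among themselves.
\item For $k<K$, each small item of type $V_k$ forms a set of six with five small items of type $U_{k+1}$.
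\end{itemize}
There are $\frac n2+\frac n3+\frac{n-6}6=n-1$ planned bundles. Each has value at least $\frac{23}{20}$, while every proper subset of a planned bundle has value at most $1$. For the sets of six, this is because $(\frac15+s_k)+4(\frac15-s_{k+1})=1$.

Declare a set independent if it lies in a part or in a planned bundle. The maximin share is $\frac{27}{10}-s_K$, since the parts have this value and cover all the items. Given $0<\epsilon\le\frac1{20}$, choose $K$ large enough that the target value $(\frac{10}{27}+\epsilon)(\frac{27}{10}-s_K)$ exceeds $1$. This value is less than $\frac{23}{20}$.

No single item reaches the target. In Phase~2, the algorithm may allocate the planned pairs, which use up all the large items. After this, any five remaining items of one part are worth at most $\frac34$. So the only acceptable independent sets with at most five items are the planned triples. These are allocated in Phase~3, and nothing is allocated in Phases~4 and~5. In Phase~6, the algorithm may allocate the planned sets of six. Only dust then remains, and the dust in each part is worth at most $1$. So one agent is never served. This completes the proof of Theorem~\ref{thm:greedy}.

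\section{A Polynomial Time Implementation}\label{sec:fast}
Procedure~\ref{proc} evaluates six candidates, and each evaluation is a run of the greedy algorithm for matroids. The only hard step is to find the sets $P_k$ and $Q_\ell$. However, the proof of Theorem~\ref{thm:lower} does not need these sets to be optimal. It gives each agent $\frac34$ of the smaller value of its two sets, once that value is scaled to $1$.

We use the following result of Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ11}. Fix $\delta>0$, and suppose we are given two matroids, two nonnegative weight functions and two targets. If some common independent set meets both targets, then a randomized polynomial time algorithm finds, with high probability, a common independent set that meets $1-\delta$ times each target.

\begin{theorem}
For two agents and any fixed $\epsilon>0$, an allocation with guarantee $\frac34-\epsilon$ can be found with high probability in polynomial time, given an independence oracle for the matroid.
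\end{theorem}
\begin{proof}
Delete all loops, and fix an agent $i$. Take two copies of every item. A pair of disjoint independent sets is a common independent set of two matroids on the copies. The first is the direct sum of two copies of $(J,\mathcal F)$. The second allows at most one copy of each item. The two weight functions record the values of the two sets to agent $i$.

Let $b$ be the second largest item value for agent $i$, or zero if there are fewer than two items. Then $b\le{\tt MMS}(i)\le m\cdot b$. Indeed, the two best items can be placed in different bundles, while in any partition one bundle misses the best item. If $b=0$, we give all the items to the other agent.

Otherwise, run the algorithm of~\cite{CVZ11} with both targets equal to $b(1+\delta)^k$, for each $k\ge0$ with $(1+\delta)^k\le m$. Keep the pair of sets whose smaller value is largest. With high probability, this value is at least $\frac{1-\delta}{1+\delta}\cdot{\tt MMS}(i)$. Now apply Procedure~\ref{proc} to the pairs found for the two agents, with $\delta$ sufficiently small. \qed
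\end{proof}

\section{Conclusion}
A common matroid constraint can cost a quarter of the maximin share, even with arbitrarily many agents. With two agents it never costs more. We have also shown that the algorithm of Li and Vetta has guarantee exactly $\frac{10}{27}$.

Several questions remain. The first is whether $\frac34$ can be guaranteed in every matroid for all $n$. The second concerns odd $n$, where the parity argument of Theorem~\ref{thm:upper} does not apply. The third, and the most important, is to find the optimal guarantee for general hereditary set systems, which still lies between $\frac12$ and $\frac23$.

\end{document}
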